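# Towards Smith's conjecture via parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith's conjecture asserts that two longest cycles of a k-connected graph share at least k vertices. We show that it implies a statement with no high-connectivity assumption: if two longest cycles meet in an independent set X, then deleting X disconnects the graph. We then prove the following case of this statement for every size of X. The pieces into which X cuts the two cycles can never be joined into a connected whole by pairwise disjoint paths. The proof extends Thomason's parity theorem for Hamilton decompositions.

These results fall short of Smith's conjecture. They improve neither the known numerical bound for it nor the known bounds towards the Lovász conjecture.

## 1 Introduction

The way in which longest cycles intersect has long guided work on Lovász' conjecture that every connected vertex-transitive graph has a Hamilton path. Babai [1] used such intersections to find a cycle of length Ω(√n) in every such graph of order n. This line of research led to the bound n^{2/3−o(1)} of Bucić, Christoph, Pokrovskiy and Steiner [2]. Other methods have since given n^{1−o(1)} (Li and Methuku [7]) and Ω(n) (Ma and Zhao [10]). The intersection problem itself remains open.

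**Conjecture 1.1 (Smith, see [5]).** *For every k ≥ 2, any two longest cycles of a k-connected graph have at least k common vertices.*

After a series of polynomial lower bounds [3, 4, 9], Ma, Ning and Zhao [8] showed that there are always at least k/600 common vertices.

The exact statement is known for k ≤ 8, by a more local argument. Let X be the set of common vertices. Grötschel [5] proved that G − X is disconnected if |X| ≤ 5, and Stewart and Thompson [11] extended this to |X| ≤ 7. This cutset statement fails for |X| = 8. In the Petersen graph, take two 9-cycles that omit adjacent vertices u and v respectively. Deleting their common vertices leaves the edge uv.

**Our results.** The Petersen example suggests that a proof of Conjecture 1.1 for larger k must draw on high connectivity. We show that it must nevertheless prove a cutset statement for arbitrary graphs.

Call two cycles C, D a *spaced pair* if X = V(C) ∩ V(D) has at least two vertices and no edge of C or D has both ends in X. The components of C − X and of D − X are the *segments* of the pair. Each cycle has exactly |X| segments.

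**Conjecture 1.2.** *Let C, D be a spaced pair in a graph G, with common vertex set X. If both are longest among the cycles containing X, then G − X is disconnected.*

Conjecture 1.2 immediately gives Smith's conjecture for spaced pairs. Our first result goes in the other direction.

**Theorem 1.3.** *If Smith's conjecture holds for k = m + 1, then Conjecture 1.2 holds whenever |X| = m.*

A *link* of a spaced pair is a path whose ends lie on two different segments and whose internal vertices avoid C ∪ D. A family of links is *connecting* if the graph on the set of segments, with one edge for each link of the family, is connected.

If G − X is connected, then a connecting family exists. Our main result proves Conjecture 1.2 when the family can be chosen disjoint.

**Theorem 1.4.** *Let C, D be a spaced pair with common vertex set X, where |X| ≥ 3. Suppose that the pair has a connecting family of pairwise vertex-disjoint links. Then there are cycles C′ and D′, both containing X, such that |C′| + |D′| > |C| + |D|.*

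For example, Conjecture 1.2 holds whenever |X| ≥ 3 and G − X consists of the segments together with a matching. We also treat the opposite extreme, in which many links share one vertex.

**Proposition 1.5.** *Let C, D be a spaced pair with common vertex set X and |C| ≥ |D|. If some vertex outside D has a neighbour on every segment of D, then some cycle containing X is longer than D.*

The case left open lies between these two: several vertices each carry several links.

**One link is not enough.** The results of Grötschel and of Stewart and Thompson use a single path between the two cycles. No such argument can prove Theorem 1.4.

To see this, keep only the two 9-cycles and the edge uv in the Petersen example. Double each edge that lies on both cycles, giving one copy to each cycle, and then subdivide each edge with both ends in X. The result is a spaced pair of 16-cycles with the single link uv. A longer cycle containing X would have to use uv, and would then give a Hamilton cycle of the Petersen graph.

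**Key technical result and overview.** As in [1, 3, 4], we look for two cycles that together use every edge of C ∪ D once and some links twice. Those papers find such cycles by locating a particular configuration of links. We instead count all reroutings modulo 2.

The starting point is Thomason's theorem that the number of Hamilton decompositions of a 4-regular multigraph is even. Applied directly to C ∪ D, it gives a second decomposition, but one that uses no link and gains no length. Lemma 3.1 shows that evenness survives when each link imposes one constraint on the decomposition, provided that we also count the reroutings which use that link. For a connecting family, the constraints exclude every link-free decomposition except C, D itself. Some rerouting must therefore use a link.

Section 2 collects two classical facts, and Section 3 proves the key lemma. Section 4 proves Theorem 1.4 and Proposition 1.5, and Section 5 proves Theorem 1.3.

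**Notation and terminology.** Graphs are finite and simple, while multigraphs may have loops and parallel edges. We write |Z| for the number of edges of a path or cycle Z.

A *Hamilton decomposition* of a 4-regular multigraph is an unordered partition of its edges into two Hamilton cycles. Parallel edges are regarded as distinct.

A *transition* at a vertex of degree four is a partition of its four half-edges into two pairs, so each such vertex has three transitions. Suppose that all degrees of a multigraph lie in {0, 2, 4}. Choosing a transition at each vertex of degree four then partitions the edges into closed trails.

## 2 Auxiliary results

**Theorem 2.1 (Thomason [12]).** *Every 4-regular multigraph with at least three vertices has an even number of Hamilton decompositions.*

The next observation is standard in the theory of Euler tours and goes back to Kotzig [6].

**Lemma 2.2.** *Let F be a multigraph with all degrees in {0, 2, 4}, and let v have degree four. Fix a transition at every other vertex of degree four. Then either none or exactly two of the three transitions at v make E(F) a single closed trail.*

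*Proof.* The fixed transitions partition E(F) into two trails whose ends are the four half-edges at v, together with some closed trails avoiding v. If there is such a closed trail, no transition at v works.

Otherwise, the two trails pair up the half-edges at v. The transition equal to this pairing gives two closed trails, and each of the other two transitions gives one. ∎

## 3 Key technical lemma

Let J be a 4-regular multigraph whose vertex set is partitioned as X ∪ Λ, and fix an edge e₀. Suppose that each λ ∈ Λ has a distinguished transition t_λ and is designated either *even* or *odd*.

A *colouring* of J assigns red or blue to each edge so that:

- e₀ is red;
- each vertex of X has exactly two red half-edges;
- each vertex of Λ has an even number of red half-edges.

A vertex λ ∈ Λ is *mixed* if it sees both colours, and *pure* otherwise. At a mixed vertex the two colours determine a transition. We call λ *active* if it is mixed and this transition differs from t_λ.

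A colouring is *valid* if the following three conditions hold.

- **(V1)** Every odd vertex is mixed.
- **(V2)** Every even vertex is pure or active.
- **(V3)** When t_λ is used at every pure vertex λ, each colour class is a single closed trail.

**Lemma 3.1.** *If |X| ≥ 3, then the number of valid colourings of J is even.*

*Proof.* For odd λ, let T_λ be the set of all three transitions at λ. For even λ, let T_λ consist of the two transitions other than t_λ.

We count the pairs (τ, χ) with the following properties:

- τ chooses a transition τ_λ ∈ T_λ for every λ ∈ Λ;
- χ is a colouring in which half-edges paired by τ have the same colour;
- each colour class of χ is a single closed trail under τ.

First fix τ. Split every vertex of Λ according to τ and suppress the resulting vertices of degree two. If this creates a closed trail avoiding X, then no χ is possible, because each colour class must be a single trail that visits X.

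Otherwise we obtain a 4-regular multigraph on X. The possible χ correspond bijectively to its Hamilton decompositions, since the colour of e₀ is prescribed. By Theorem 2.1, there is an even number of them. Hence the total number of pairs is even.

Now fix a colouring χ, and let N(χ) be the number of τ that can be paired with it. We claim that N(χ) is odd exactly when χ is valid. This will prove the lemma.

At a mixed vertex, τ_λ must be the transition determined by the colours. This transition belongs to T_λ if and only if λ is odd or active. So N(χ) = 0 if (V2) fails, and we may assume that (V2) holds.

Let P be the set of pure vertices. For a choice σ of transitions at the vertices of P, put f(σ) = 1 if both colour classes are single closed trails, and f(σ) = 0 otherwise. Then

$$N(\chi)=\sum_{\sigma\in\prod_{\lambda\in P}T_\lambda} f(\sigma).$$

Fix λ ∈ P and all coordinates of σ other than σ_λ. Apply Lemma 2.2 to the colour class containing the edges at λ. It shows that the sum of f over the three transitions at λ is even.

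If some vertex of P is odd, that is, if (V1) fails, then summing over its coordinate first shows that N(χ) is even.

If every vertex of P is even, then modulo 2 we may replace the sum over T_λ by the single value t_λ, one vertex at a time. This gives

$$N(\chi)\equiv f\big((t_\lambda)_{\lambda\in P}\big)\pmod 2.$$

The right-hand side equals 1 exactly when (V3) holds. This proves the claim. ∎

## 4 Proofs of Theorem 1.4 and Proposition 1.5

*Proof of Theorem 1.4.* Let Λ be a connecting family of pairwise disjoint links. Starting from C ∪ D, identify the two ends of each link λ ∈ Λ into one vertex, also called λ. Then suppress all vertices of degree two.

The cycles share no edge, and the links are disjoint and avoid X. So the result is a 4-regular multigraph J on X ∪ Λ.

At each λ, let t_λ pair the two half-edges coming from the same end of the link. Call λ even if its two segments belong to the same cycle, and odd otherwise. Let e₀ be an edge of J coming from C.

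**Claim 4.1.** *Exactly one valid colouring of J has no active vertex.*

*Proof.* Colour the edges coming from C red and those coming from D blue. Then the even vertices are pure, and the odd vertices are mixed with transition t_λ. The two closed trails are C and D. This colouring is valid and has no active vertex.

Conversely, consider any valid colouring with no active vertex. At every λ, the half-edges paired by t_λ have the same colour. Hence the colour is constant along each segment together with its two edges to X, and we may speak of the colour of a segment.

By (V1) and (V2), the two segments joined by a link have equal colours exactly when they belong to the same cycle. Since Λ is connecting, the colour of e₀ now determines the colour of every segment. ∎

By Lemma 3.1 and Claim 4.1, some valid colouring has a nonempty set Λ′ of active vertices. Transfer its colours back to C ∪ D. Let C′ consist of the red edges and the links in Λ′, and let D′ consist of the blue edges and the links in Λ′.

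We check that C′ and D′ are cycles.

- Each vertex of X has two edges of each colour.
- At each end of a link in Λ′, one edge of the segment is red and the other is blue. That end therefore has degree two in both C′ and D′, as do the internal vertices of the link.
- At every other vertex of a segment, the two edges of the segment have the same colour.

Thus C′ and D′ are 2-regular and contain X. By (V3), both are connected. Finally,

$$|C'|+|D'|=|C|+|D|+2\sum_{\lambda\in\Lambda'}|\lambda|>|C|+|D|. \qquad ∎$$

*Proof of Proposition 1.5.* Let z be the given vertex and put m = |X|. Suppose that no cycle containing X is longer than D.

Orient D, and choose a neighbour of z on each segment of D. For x ∈ X, let x⁺ and x⁻ be the chosen vertices on the segments that follow and precede x. Let a(x) be the length of the arc of D from x to x⁺, and let b(x) be the length of the arc from x⁻ to x. These arcs partition E(D), so

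$$\sum_{x\in X}\big(a(x)+b(x)\big)=|D|.$$

Let Q be an arc of C between consecutive vertices x, y of X. We claim that

$$|Q|+2\le a(x)+a(y).\tag{1}$$

Suppose first that z ∉ V(Q). Delete from D the edges and internal vertices of the arcs from x to x⁺ and from y to y⁺. Add Q and the path x⁺zy⁺. The result is a cycle containing X, and comparing its length with |D| gives (1).

Suppose next that z ∈ V(Q). Replace the arc of D from x to x⁺ by Q[x,z] and the edge zx⁺. This gives |Q[x,z]| + 1 ≤ a(x). Similarly |Q[y,z]| + 1 ≤ a(y), and adding the two inequalities gives (1).

Reversing the orientation of D shows that (1) also holds with b in place of a. Sum both inequalities over the m arcs Q. Each vertex of X is an end of exactly two arcs, so 2(|C| + 2m) ≤ 2|D|. This contradicts |C| ≥ |D|. ∎

## 5 Proof of Theorem 1.3

Suppose that a graph G₀ with cycles C, D is a counterexample to Conjecture 1.2, with |X| = m. We construct an (m+1)-connected graph G in which two longest cycles have exactly m common vertices.

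Deleting the edges at X that do not belong to C ∪ D preserves the counterexample. We may therefore assume that X is independent in G₀ and is incident with exactly 4m edges.

**The construction.** Put r = m + 1, and fix an integer s > 4mr + |V(G₀)|. Replace each edge h = x_h v_h of G₀, where x_h ∈ X, by a *blob* on new vertices. The blob consists of:

- a set U_h of r vertices, called *hubs*;
- r + 1 disjoint cliques of order s, with no edges between them.

Join every vertex of these cliques to every vertex of U_h ∪ {x_h, v_h}.

Let W consist of all the hubs and all the vertices of G₀ − X. Join every vertex of W to every vertex of X, and call the resulting graph G.

**Claim 5.1.** *G is (m+1)-connected.*

*Proof.* Let S ⊆ V(G) have at most m vertices. If S = X, then G − S is connected, because G₀ − X is connected and each blob is connected and attached to it.

Otherwise, choose x ∈ X ∖ S. It is adjacent to every vertex of W ∖ S. Every vertex outside W has at least m + 1 neighbours in W, and hence has one in W ∖ S. So G − S is connected. ∎

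Let q = (r+1)s + r be the order of a blob. For each h, there is an x_h–v_h path whose internal vertices are exactly those of the blob. It traverses the cliques in turn, with one hub between each two consecutive cliques.

Substituting these paths into C and D gives two cycles of G, each of length |C| + 2mq. They use different blobs, so their common vertex set is exactly X. It remains to show that they are longest.

**Claim 5.2.** *Every cycle Z of G has length at most |C| + 2mq.*

*Proof.* There are 4mr + |V(G₀)| < s vertices outside the cliques. Hence a cycle meeting fewer than 2m(r+1) cliques has length less than 2m(r+1)s. We may therefore assume that Z meets at least 2m(r+1) cliques, and so at least 2m blobs.

In G − X, the vertex v_h separates the blob of h from all other vertices. This has two consequences.

- A cycle avoiding X meets at most one blob. Hence Z meets X, and Z − X consists of at most m paths.
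- If one of these paths meets a blob, then it has an end in that blob.

It follows that Z contains X, that Z − X consists of exactly m paths, and that their 2m ends lie in 2m different blobs. Moreover, Z meets no other blob, and it meets all r + 1 cliques in each of these.

Consider one of these blobs, say that of h. Its intersection with Z is a single path P. One end of P is adjacent on Z to v_h, and the other end is adjacent on Z to a vertex of X.

The path P meets r + 1 cliques with no edges between them, and it contains at most r hubs. So all r hubs are needed between the cliques, and neither end of P is a hub. The only neighbour in X of a clique vertex of this blob is x_h. Thus Z passes through the blob from x_h to v_h.

Replace each of these 2m passages by the corresponding edge h. This turns Z into a cycle Z₀ of G₀ containing X, so |Z₀| ≤ |C|. Consequently,

$$|Z|\le |Z_0|+2mq\le |C|+2mq. \qquad ∎$$

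By Claims 5.1 and 5.2, the graph G is a counterexample to Smith's conjecture for k = m + 1. This proves Theorem 1.3. ∎
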